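\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\eend}{end}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{headtheorem}{Theorem}
\renewcommand{\theheadtheorem}{\Alph{headtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}
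\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Socles and the regularity of Tor and Ext}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chardin, Ghosh and Nemati proved that, over a graded complete intersection, the regularity of the even and of the odd Ext modules is eventually linear in the homological degree, and that the same holds for Tor when the high Tor modules have dimension at most one. We give a short proof that uses no spectral sequence and no local duality. For Tor, it rests on the fact that the Eisenbud operators have no common kernel in high degrees. The proof works over every Noetherian base ring.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of the powers of a homogeneous ideal is eventually a linear function of the exponent. This was discovered by Cutkosky, Herzog and Trung \cite{CHT} and by Kodiyalam \cite{Kod}, and extended to Noetherian base rings by Trung and Wang \cite{TW}. A concise proof is due to Bruns, Conca and Varbaro \cite{BCV}. The underlying reason is that the powers form a finitely generated module over a polynomial ring.

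Over a complete intersection $A$, the modules $\Ext_A^n(M,N)$ have the same property, by a theorem of Gulliksen \cite{Gul}. Ghosh and Puthenpurakal \cite{GP} bounded their regularity linearly in $n$, and asked for more.

\begin{question}
Are $\reg \Ext_A^{n}(M,N)$ and $\reg \Tor^A_{n}(M,N)$ eventually linear in $n$, when $n$ runs through the integers of a fixed parity?
\end{question}

Chardin, Ghosh and Nemati \cite{CGN} settled this. The answer is yes for Ext. For Tor it is no in general, but yes in dimension at most one. We give a new proof of their positive result, in the following form.

\begin{headtheorem}[Theorems \ref{thm:Ext} and \ref{thm:Tor}]\label{thm:A}
Let $f_1,\dots,f_c$, with $c\ge1$, be a regular sequence of forms of degrees $w_1,\dots,w_c$ in a standard graded Noetherian ring $Q$. Let $M$ and $N$ be finitely generated graded modules over $A:=Q/(f_1,\dots,f_c)$, and fix $\ell\in\{0,1\}$.
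\begin{enumerate}[{\rm (i)}]
\item If $\Ext_Q^n(M,N)=0$ for $n\gg0$, there are $a\in\{w_1,\dots,w_c\}$ and $e\in\ZZ\cup\{-\infty\}$ with
\[
\reg \Ext_A^{2i+\ell}(M,N)=-ai+e\quad\text{for } i\gg0.
\]
\item If $\Tor^Q_n(M,N)=0$ and $\dim\Tor^A_n(M,N)\le1$ for $n\gg0$, there are $a'\in\{w_1,\dots,w_c\}$ and $e'\in\ZZ\cup\{-\infty\}$ with
\[
\reg \Tor^A_{2i+\ell}(M,N)=a'i+e'\quad\text{for } i\gg0.
\]
\end{enumerate}
\end{headtheorem}

This contains \cite[Thm.~A]{CGN}, where part (ii) requires in addition that $M$ have finite projective dimension over $Q$, and that $Q$ be *local or a quotient of a Gorenstein ring.

In \cite{CGN}, both parts depend on Gulliksen's theorem and on the description of eventual Betti tables in \cite{BCH}. For (ii), the Tor modules are dualized into a canonical module, and the two spectral sequences of a double complex show that the duals are finitely generated. Local duality and a third spectral sequence then recover the regularity from three auxiliary families of modules.

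Our starting point is that linearity needs less than this. Set $T:=\bigoplus_n\Tor_n^A(M,N)$. For a suitable form $x$, the regularity of $T_n$ is determined by the top degrees of $(0:_{T_n}x)$ and $T_n/xT_n$. These top degrees are eventually linear as soon as the Eisenbud operators have \emph{no common kernel in high homological degrees} (Proposition~\ref{prop:linear}). This property does not involve the internal grading, and it passes to submodules. Now $(0:_Tx)$ is a submodule of $T$, and $T/xT$ is a submodule of the homology of the cone of $x$. So one ungraded statement, Theorem~\ref{thm:socle}, takes care of both.

For (i) we keep the outline of \cite{CGN}, using Koszul homology as in \cite{CHT,BCV}. Gulliksen's theorem comes out of the setup, and a few lines on lattice points replace \cite{BCH}. The only results we quote are the Eisenbud--Shamash resolution, the Koszul formula for regularity, generic freeness, and Matlis duality over Artinian rings. Earlier work related to the individual steps is listed in Remark~\ref{rmk:credits}.

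\section{Complexes computing Ext and Tor}

\begin{hypothesis}\label{hyp}
The symbols $Q,A,M,N,\ell$ and $w=(w_1,\dots,w_c)$ are as in the first two sentences of Theorem~\ref{thm:A}. For a graded $A$-module $W$, we write
\[
\eend W:=\sup\{\mu: W_\mu\ne0\},\qquad \reg W:=\max_q\{\eend H^q_{A_+}(W)+q\},
\]
where $\sup\emptyset=-\infty$.
\end{hypothesis}

\begin{para}[\bf Models]\label{models}
Let $S:=A[\yy]=A[y_1,\dots,y_c]$, where $A$ has homological degree $0$, and $y_j$ has homological degree $-2$ and internal degree $-w_j$. For an $S$-module $L$, the symbol $L_n$ refers to the homological degree, and $L_{n,\mu}$ to both degrees. An $A$-module $V$ gives two $S$-modules
\[
V[\yy]=\bigoplus_{\alpha\in\NN^c}Vy^\alpha
\quad\text{and}\quad
V[\yy^{-1}]=\bigoplus_{\alpha\in\NN^c}Vy^{-\alpha}.
\]
In the second, $y^\beta\cdot y^{-\alpha}$ is $y^{\beta-\alpha}$ if $\beta\le\alpha$ coordinatewise, and is $0$ otherwise.

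By a \emph{model} we mean a finitely generated $A$-module $V$ with a homological grading, together with an element
\[
\partial=\sum_\alpha\sigma_\alpha y^\alpha\in\operatorname{End}_A(V)[\yy]
\]
of homological degree $-1$ and square zero. It makes $V[\yy]$ and $V[\yy^{-1}]$ into complexes with $S$-linear differential. The first is bounded above and the second is bounded below. Since $S$ is Noetherian, $H(V[\yy])$ is a finitely generated $S$-module.

We say that a graded $S$-module $L$ has \emph{bounded socle} if $(0:_L\yy)_n=0$ for $n\gg0$, that is, if $(y_1,\dots,y_c)\colon L_n\to L_{n-2}^{\,c}$ is injective for $n\gg0$.
\end{para}

\begin{para}[\bf The Eisenbud--Shamash resolution]\label{shamash}
Let $G$ be a resolution of $M$ by finitely generated graded free $Q$-modules, with differential $\sigma_0$. By \cite[Thms.~7.1 and 7.2]{Eis}, which extend \cite{Sha}, there are endomorphisms $\sigma_\alpha$ of $G$ of homological degree $2|\alpha|-1$ such that
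\[
\Big(\sum_\alpha\sigma_\alpha y^\alpha\Big)^2=\sum_jf_jy_j,
\]
and $(G\otimes_QA)[\yy^{-1}]$, with differential $\sum\sigma_\alpha y^\alpha$, is an $A$-free resolution of $M$. The map $\sigma_\alpha$ is found by lifting through $G$, so it can be taken homogeneous of internal degree $w\cdot\alpha$. The resolution is then graded. The $y_j$ are its Eisenbud operators.
\end{para}

\begin{proposition}\label{prop:models}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[{\rm (i)}]
\item If $\Ext^n_Q(M,N)=0$ for $n\gg0$, there is a model $V$ with $\Ext_A^n(M,N)\cong H_{-n}(V[\yy])$ for all $n$.
\item If $\Tor_n^Q(M,N)=0$ for $n\gg0$, there is a model $V$ with $\Tor^A_n(M,N)\cong H_{n}(V[\yy^{-1}])$ for all $n$.
\end{enumerate}
These models have an internal grading, which $\partial$ and the isomorphisms preserve.
\end{proposition}

\begin{proof}
Take $\widetilde V:=\Hom_Q(G,N)$ in (i) and $\widetilde V:=G\otimes_QN$ in (ii). By \ref{shamash}, $\widetilde V$ has all the required properties except that it may be unbounded, so we truncate it. Let $U\subseteq\widetilde V$ be the sum of $\widetilde V_{>m}$ and the $\sigma_0$-cycles of degree $m$. It is stable under every $\sigma_\alpha$, because $\sigma_\alpha$ raises the homological degree when $\alpha\ne0$.

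In (i), take $m\ll0$, so that $(\widetilde V/U,\sigma_0)$ is exact. Filter $(\widetilde V/U)[\yy]$ by the degree in $\yy$. This filtration is finite in each homological degree, and its factors are sums of shifts of $(\widetilde V/U,\sigma_0)$. Hence $(\widetilde V/U)[\yy]$ is exact, and $V:=U$ works. In (ii), take $m\gg0$, so that $(U,\sigma_0)$ is exact. Then $U[\yy^{-1}]$ is exact for the same reason, and $V:=\widetilde V/U$ works.
\end{proof}

\section{Eventual linearity for Ext and Tor}

All the linear functions in this paper come from the following observation.

\begin{lemma}\label{lem:lattice}
Let $g\in\ZZ^c$, and let $\Delta\subseteq\NN^c$ be closed under decreasing coordinates. Set $m(i):=\sup\{g\cdot\alpha:\alpha\in\Delta,\ |\alpha|=i\}$. Then $m(i)=ai+e$ for $i\gg0$, with $a\in\{g_1,\dots,g_c\}$ and $e\in\ZZ\cup\{-\infty\}$.
\end{lemma}

\begin{proof}
If $\Delta$ is finite, take $e=-\infty$. Otherwise, let $a$ be the largest $g_j$ for which the $j$th coordinate is unbounded on $\Delta$. The corresponding axis lies in $\Delta$, so $e(i):=m(i)-ai\ge0$. If $\alpha$ attains $m(i)$, then
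\[
\sum_j(g_j-a)\alpha_j=e(i)\ge0.
\]
The $\alpha_j$ with $g_j>a$ are bounded independently of $i$, hence so are those with $g_j<a$. For $i\gg0$, therefore, some $\alpha_j$ with $g_j=a$ is positive. Lowering it by one gives $e(i-1)\ge e(i)$. Thus $e(i)$ is eventually constant.
\end{proof}

We shall use freely that the maximum of finitely many functions $ai+e$ eventually agrees with one of them.

\begin{proposition}\label{prop:linear}
Let $L$ be a bigraded $S$-module such that each $L_n$ is finitely generated over $A_0$. In each case below, the formula holds for $i\gg0$, with some $a\in\{w_1,\dots,w_c\}$ and $e\in\ZZ\cup\{-\infty\}$.
\begin{enumerate}[{\rm (i)}]
\item If $L$ is finitely generated over $S$, then $\eend L_{-2i-\ell}=-ai+e$.
\item If $L$ has bounded socle, then $\eend L_{2i+\ell}=ai+e$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $n\equiv\ell\pmod 2$ below the homological degrees of a finite set of generators. Then $L_{n-2i}=\sum_{|\alpha|=i}y^\alpha L_n$. Hence, with $\Delta_\mu:=\{\alpha:y^\alpha L_{n,\mu}\ne0\}$,
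\[
\eend L_{n-2i}=\sup\{\mu-w\cdot\alpha:\ \mu\in\ZZ,\ \alpha\in\Delta_\mu,\ |\alpha|=i\}.
\]

(ii) Fix $n\equiv\ell\pmod 2$ such that $(0:_L\yy)$ vanishes above degree $n$. Every nonzero element of $L_{n+2i}$ then has a nonzero product with some $y^\alpha$, $|\alpha|=i$. Hence, with $\Delta_\mu:=\{\alpha:y^\alpha L_{n+2|\alpha|,\,\mu+w\cdot\alpha}\ne0\}$,
\[
\eend L_{n+2i}=\sup\{\mu+w\cdot\alpha:\ \mu\in\ZZ,\ \alpha\in\Delta_\mu,\ |\alpha|=i\}.
\]

In both cases $\Delta_\mu$ is closed under decreasing coordinates. It is empty unless $L_{n,\mu}\neq0$, which happens for finitely many $\mu$. Apply Lemma~\ref{lem:lattice} to each $\Delta_\mu$, with $g=-w$ in (i) and $g=w$ in (ii).
\end{proof}

\begin{theorem}\label{thm:Ext}
Assume Hypothesis~\ref{hyp}, and that $\Ext^n_Q(M,N)=0$ for $n\gg0$. Then $\reg\Ext_A^{2i+\ell}(M,N)=-ai+e$ for $i\gg0$, with $a\in\{w_1,\dots,w_c\}$ and $e\in\ZZ\cup\{-\infty\}$.
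\end{theorem}

\begin{proof}
Let $\mathbf x=x_1,\dots,x_d$ be linear forms generating $A_+$. For every finitely generated graded $A$-module $W$, regularity is computed by Koszul homology \cite[Thm.~1.2]{BCV}:
\[
\reg W=\max_{0\le q\le d}\{\eend H_q(\mathbf x;W)-q\}.
\]
By Proposition~\ref{prop:models}(i), $L:=\bigoplus_n\Ext_A^n(M,N)$ is finitely generated over $S$. So are the modules $H_q(\mathbf x;L)$, which are killed by $A_+$. Apply Proposition~\ref{prop:linear}(i) to each of them.
\end{proof}

\begin{theorem}\label{thm:Tor}
Assume Hypothesis~\ref{hyp}, and that $\Tor_n^Q(M,N)=0$ and $\dim\Tor_n^A(M,N)\le1$ for $n\gg0$. Then $\reg\Tor^A_{2i+\ell}(M,N)=ai+e$ for $i\gg0$, with $a\in\{w_1,\dots,w_c\}$ and $e\in\ZZ\cup\{-\infty\}$.
\end{theorem}

The proof comes after three lemmas and the theorem on socles. The first lemma takes the place of the Koszul formula.

\begin{lemma}\label{lem:reg}
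Let $W$ be a finitely generated graded $A$-module, and let $x$ be a form of degree $\delta\ge1$ with $A_+\subseteq\sqrt{\ann W+(x)}$. Then
\[
\reg W=\max\{\eend(0:_Wx),\ \eend(W/xW)-\delta+1\}.
\]
\end{lemma}

\begin{proof}
We have $H^q_{A_+}(W)=H^q_{(x)}(W)$. Thus $H^0$ is the $x$-power torsion submodule $\Gamma$ of $W$, $H^1=\overline W_x/\overline W$ for $\overline W:=W/\Gamma$, and $H^q=0$ for $q\ge2$. A graded $x$-power torsion module has the same end as the kernel of $x$ on it. For $H^0$ and $H^1$, these kernels are $(0:_Wx)$ and $(\overline W/x\overline W)(\delta)$. This gives the formula with $\overline W/x\overline W$ in place of $W/xW$. The exact sequence $\Gamma\to W/xW\to\overline W/x\overline W\to0$ and the inequality $\delta\ge1$ show that the replacement does not change the maximum.
\end{proof}

In the next three statements the internal grading plays no role, and $A$ may be any Noetherian ring.

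\begin{lemma}\label{lem:cone}
Let $V$ be a model, $H:=H(V[\yy^{-1}])$ and $z\in A$. There is a model $V'$, killed by $\ann_AV$ and by a power of $z$, such that $H':=H(V'[\yy^{-1}])$ fits into exact sequences
\begin{equation}\label{eq:cone}
0\longrightarrow H_n/zH_n\longrightarrow H'_n\longrightarrow(0:_{H_{n-1}}z)\longrightarrow0
\end{equation}
compatible with the action of $S$.
\end{lemma}

\begin{proof}
Put $X:=V[\yy^{-1}]$. The homology of the cone of $z\colon X\to X$ fits into such sequences. Choose $k$ with $(0:_Vz^k)=(0:_Vz^{k+1})$. Then $z\colon z^kX\to z^{k+1}X$ is bijective, so its cone is an exact subcomplex of the former cone. The quotient is $V'[\yy^{-1}]$, where $V'=V/z^{k+1}V\oplus V/z^kV$ with the second summand shifted by one, and the differential is $(u,v)\mapsto(\partial u+zv,-\partial v)$.
\end{proof}

\begin{lemma}\label{lem:ann}
Let $V$ be a model, $X:=V[\yy^{-1}]$, and $\fp$ a prime of $A$ with $H_n(X)_\fp=0$ for $n\gg0$. Then a single element of $A\setminus\fp$ kills $H_n(X)$ for all $n\gg0$.
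\end{lemma}

\begin{proof}
We pass to the Noetherian module $C:=V[\yy]$ and back. Recall that in a finite exact sequence of complexes, the homology of any term is killed by the product of the annihilators of the homologies of the other terms. This follows by splitting into short exact sequences, and it holds equally for annihilation in all high degrees.

Let $X^{(k)}:=(0:_X(y_1^k,\dots,y_c^k))$. The Koszul complex on $y_1^k,\dots,y_c^k$ and the \v Cech complex on $\yy$ give, up to shifts, exact sequences of complexes with $S$-linear maps
\begin{gather}
0\to X^{(k)}\to X\to X^c\to\cdots\to X\to0,\label{eq:koszul}\\
0\to C\to\textstyle\bigoplus_jC_{y_j}\to\cdots\to C_{y_1\cdots y_c}\to X\to0.\label{eq:cech}
\end{gather}
Indeed, for one variable they are split exact over $A$, and the general case follows by taking tensor products.

The module $H(X)_\fp$ lives in finitely many degrees, so some power $(\yy)^r$ kills it. By \eqref{eq:koszul}, $J:=(\yy)^{r(c+1)}$ kills $H(X^{(k)})_\fp$ for every $k$. Multiplication by $(y_1\cdots y_c)^{1-k}$ identifies $C/(y_1^k,\dots,y_c^k)C$ with a shift of $X^{(k)}$. This quotient agrees with $C$ in any given finite range of degrees once $k$ is large. Hence $J$ kills $H(C)_\fp$.

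As $H(C)$ is finitely generated over $S$, we get $zJH(C)=0$ for some $z\in A\setminus\fp$. So $z$ kills the homology of the $c$ localized terms of \eqref{eq:cech}. Since $C$ is bounded above, $z^cH_n(X)=0$ for $n\gg0$.
\end{proof}

\begin{theorem}\label{thm:socle}
Let $V$ be a model, $X:=V[\yy^{-1}]$ and $H:=H(X)$. If $\dim H_n\le1$ for $n\gg0$, then $H$ has bounded socle.
\end{theorem}

\begin{proof}
Set $B:=A/\ann_AV$ and $K:=(0:_H\yy)$. By Noetherian induction, we may assume the theorem for models with strictly larger annihilator.

\smallskip
\emph{Step 1: we may assume that $\dim B\le1$.}
Otherwise, take a prime $\fp\supseteq\ann_AV$ with $\dim A/\fp\ge2$. Then $(H_n)_\fp=0$ for $n\gg0$, so Lemma~\ref{lem:ann} gives $z\notin\fp$ with $zH_n=0$ for $n\gg0$. The model $V'$ of Lemma~\ref{lem:cone} has strictly larger annihilator than $V$, and $\dim H'_n\le1$ for $n\gg0$ by \eqref{eq:cone}. So $H'$ has bounded socle. The map $H\to H'$ is injective in high degrees, so $H$ has bounded socle too.

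\smallskip
\emph{Step 2: there is $s\in B$, lying in no minimal prime, with $(K_n)_s=0$ for $n\gg0$.}
Let $\Sigma$ be the set of elements of $B$ lying in no minimal prime, and let $\fn$ be the nilradical. The ring $\Sigma^{-1}B$ is Artinian. Choose a finitely generated $B$-module $E$ such that $\Sigma^{-1}E$ is the injective hull of $\Sigma^{-1}(B/\fn)$. Write $(-)^*$ for $\Hom_B(-,E)$, applied degreewise. Let $P:=V^*[\yy]$, with differential $\partial=\sum\sigma_\alpha^*y^\alpha$, so that $P^*=V^{**}[\yy^{-1}]$. After inverting a suitable $s\in\Sigma$, we have:
\begin{enumerate}[(a)]
\item $V\to V^{**}$ is bijective, and $\Ext^1_B(B/\fn,E)=0$;
\item the factors of the $\fn$-adic filtration of $P/\partial P$ are projective over $B/\fn$.
\end{enumerate}
Indeed, (a) concerns finitely generated modules and holds over $\Sigma^{-1}B$, by Matlis duality. In (b) there are finitely many factors, each finitely generated over $(B/\fn)[\yy]$, and inverting an element of $\Sigma$ makes $B/\fn$ a product of domains. So (b) follows from generic freeness \cite[Thm.~24.1]{Mat}: for a Noetherian domain $R$, a finitely generated $R[\yy]$-module becomes free over $R_t$ on inverting some $t\neq0$ in $R$.

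For the rest of this step we invert $s$. Then $X=P^*$ by (a). By (a) and (b),
\begin{equation}\label{eq:ext}
\Ext^1_B\big((P/\partial P)_m,E\big)=0\quad\text{for all } m.
\end{equation}
The cycles $Z$ of $P$ form a finitely generated $B[\yy]$-module, so $Z_{-n}=\sum_jy_jZ_{-n+2}$ for $n\gg0$. For such $n$, let $\varphi\colon P_{-n}\to E$ represent an element of $K_n$. Each $y_j\varphi$ is a boundary, and therefore vanishes on $Z_{-n+2}$. Hence $\varphi$ vanishes on $Z_{-n}$, so $\varphi=\psi\circ\partial$ for some $\psi\colon\partial P_{-n}\to E$. By \eqref{eq:ext}, $\psi$ extends to $P_{-n-1}$. Thus $\varphi$ is a boundary, as required.

\smallskip
\emph{Step 3: $s$ acts injectively on $K_n$ for $n\gg0$.}
Apply Lemma~\ref{lem:cone} to a lift of $s$. The model $V'$ is a module over some $B/s^kB$, which is Artinian because $\dim B\le1$. So $V'[\yy^{-1}]$ is the degreewise Matlis dual of the Noetherian module $(V')^\vee[\yy]$, and satisfies the descending chain condition on graded $S$-submodules. By \eqref{eq:cone}, so does its subquotient $(0:_Ks)$. As $\yy K=0$, the truncations $(0:_Ks)_{\ge n}$ are submodules. They descend and have zero intersection, so they vanish for $n\gg0$.

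\smallskip
Steps 2 and 3 together give $K_n=0$ for $n\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tor}]
By Proposition~\ref{prop:models}(ii) and Theorem~\ref{thm:socle}, the bigraded $S$-module $T:=\bigoplus_n\Tor_n^A(M,N)$ has bounded socle. Thus $T_n$ embeds in $T_{n-2}^{\,c}$ for $n\gg0$, and $\bigcup_n\Ass_AT_n$ is finite. By homogeneous prime avoidance, there is a form $x$ of degree $\delta\ge1$ outside all the primes of this set that do not contain $A_+$. (If there are no such primes, take $x=0$ and $\delta=1$.)

A homogeneous prime $\fp\in\Supp T_n$ that contains $x$ but not $A_+$ is not minimal in $\Supp T_n$, by the choice of $x$. It is not maximal either, since $\fp\subsetneq\fp+A_+\neq A$. So no such prime exists when $\dim T_n\le1$. Hence $A_+\subseteq\sqrt{\ann T_n+(x)}$ for $n\gg0$. For these $n$, the modules $(0:_{T_n}x)$ and $T_n/xT_n$ are finitely generated over $A_0$, and Lemma~\ref{lem:reg} gives
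\begin{equation}\label{eq:final}
\reg T_n=\max\{\eend(0:_{T_n}x),\ \eend(T_n/xT_n)-\delta+1\}.
\end{equation}

The submodule $(0:_Tx)$ of $T$ has bounded socle. So does $T/xT$: by Lemma~\ref{lem:cone} with $z=x$, it is a submodule of a module $H'$ to which Theorem~\ref{thm:socle} applies. Dividing each of these two modules by its submodule of homological degrees below some $n_0\gg0$ keeps the socle bounded, and leaves only components that are finitely generated over $A_0$. Proposition~\ref{prop:linear}(ii) now applies to both terms of \eqref{eq:final}, and the theorem follows.
\end{proof}

\begin{remark}
Generic freeness is needed only for non-local rings. If the ring $B$ in Step~2 is local, then $\Sigma^{-1}B=B_s$ for a single $s$, and the step reduces to Matlis duality over this Artinian ring. The bound on the dimension, on the other hand, cannot be relaxed, as \cite[Section~4]{CGN} shows.
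\end{remark}

\begin{remark}\label{rmk:credits}
Theorem~\ref{thm:socle} plays the role of the finite generation theorem \cite[Thm.~3.8]{CGN}, its closest predecessor. Bounded socle is one of the conditions in Kirby's criterion for a graded module to be Artinian \cite{Kir}. For Tor modules of finite length it goes back to Gulliksen \cite{Gul}, and to Dao \cite[Lemma~3.2]{Dao} when the lengths are only eventually finite.

Computing Ext from higher homotopies, as in Proposition~\ref{prop:models}, is a method of Avramov and Buchweitz \cite{AB1}. The passage from $X$ to $C$ in Lemma~\ref{lem:ann} is akin to their theorem comparing the vanishing of Tor and Ext \cite{AB2}. Proposition~\ref{prop:linear}(i) is known; compare \cite[Prop.~2.1]{TW} and \cite[Lemma~3.3]{BCV}. Lemma~\ref{lem:reg} is a case of the usual formula for filter-regular elements; see \cite{CH,Cav}. The truncation in Lemma~\ref{lem:cone} is a standard device. Dualizing in order to apply generic freeness, as in Step~2, is familiar from work on graded local cohomology; see \cite{CCS}.
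\end{remark}

\end{document}
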